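\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Scheme representation by definable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The structure sheaf of an affine variety consists of the functions which are
locally given by fractions, and one proves that a function of this kind is
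given globally by a polynomial \cite[I.3]{hartshorne}. In this paper we treat
first-order logic in the same way. We take the functions on a space of models
which are locally given by formulas, and we prove that each is given globally
by one formula. This yields a short proof of the theorem on which Breiner's
theory of logical schemes rests.

\begin{thm*}[Breiner {\cite[Theorem 3.2.6]{breiner}}]
Let $\EE$ be a small pretopos. There is a topological groupoid $\MM$ carrying
an equivariant sheaf of pretoposes $\OO$ whose stalks are local and whose
equivariant global sections satisfy $\Gamma_{\eq}\OO\simeq\EE$.
\end{thm*}

We use Breiner's groupoid, and we also obtain his descriptions of the stalks,
the action, and the sections over basic open sets. The complete statement is
theorem \ref{main}.

\subsection*{Earlier work}

The proof in \cite{breiner}, surveyed by Awodey \cite{survey}, follows
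Awodey's representation of toposes \cite{awodey}. It shows that the slices
$\EE/A$ form a stack for the coherent topology, replaces that stack by a split
one, and sheafifies. Separately, it uses a definability theorem and the
comparison lemma to identify the topos of sheaves on $\EE$ with the topos of
equivariant sheaves on $\MM$, after Butz \& Moerdijk \cite{BM1} and Awodey \&
Forssell \cite{AF}. The sheaf is then moved across this equivalence, and its
stalks and action are calculated.

The proof below needs no Grothendieck topology, descent, strictification or
classifying topos. Since our $\OO$ consists of functions, it is a strict sheaf
from the outset. Besides elementary facts about pretoposes we quote only the
completeness, compactness and L\"owenheim--Skolem theorems, all of which the
earlier proof quotes as well.

\subsection*{Outline and sources}

Section 1 recalls the spectrum, which descends from a construction of Joyal \&
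Tierney \cite{JT}. Section 2 presents $\EE/A$ as a category of definable
families of sets. The subquotients used there come from the usual construction
of the pretopos of a theory \cite{MR}, and the proof of locality is essentially
that of \cite[\S2.4]{breiner}.

Section 3 defines $\OO$ and contains the main step, proposition
\ref{sections}. A section is unchanged when we move finitely many labels, so
the labels in its local formulas can be quantified away. By compactness,
finitely many of the resulting formulas suffice. This manoeuvre is familiar
from the definability theorems of \cite{AF,breiner}; Wrigley \cite{wrigley}
isolates it as \emph{elimination of parameters}. Our contribution is to define
$\OO$ so that it applies to the objects and arrows of $\OO$ themselves.

The argument also shows that every global section of $\OO$ is equivariant.
This is to be expected from the spatial covering theorem of Butz \& Moerdijk
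\cite{BM2}, as applied in \cite{awodey,AB}, although we do not use that theorem.

\section*{A Note on Terminology}

A \emph{pretopos} has finite limits, disjoint finite sums and effective
quotients of equivalence relations, the sums and quotients being stable under
pullback. It then has images and finite joins of subobjects, and every epi is a
quotient. Pretopos functors preserve all of these \cite[A1.4]{elephant}. A
pretopos is \emph{local} if $0\not\cong1$, every epi onto $1$ has a section, and
$R\vee S=1$ implies $R=1$ or $S=1$ for subobjects $R,S\leq1$.

We fix a small pretopos $\EE$, together with the following data.
\begin{itemize}
\item An infinite cardinal $\kappa$, at least the number of arrows of $\EE$.
\item A set of objects, the \emph{basic sorts}, such that each $A\in\EE$ is
covered by finitely many arrows $\varphi\to A$, each $\varphi$ being a
subobject of a finite product of basic sorts. One may always take all the
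objects. For the pretopos of a theory one may take the sorts of that theory.
\item A set of pretopos functors $M:\EE\to\Sets$ whose values have size at most
$\kappa$, containing a copy of every such functor. These are the \emph{models}.
\end{itemize}
We write $A^M$ for $M(A)$ and $u(b)$ for $M(u)(b)$. A \emph{point of $A$} is a
pair $(M,a)$ with $M$ a model and $a\in A^M$. The classical theorems are used
in the following form, where the bound $\kappa$ is supplied by downward
L\"owenheim--Skolem; see \cite[Ch.~3]{MR} and \cite{hodges}.
\begin{description}
\item[Completeness.] If $\varphi,\psi\leq A$ and $\varphi^M\subseteq\psi^M$ for
every model $M$, then $\varphi\leq\psi$.
\item[Compactness.] If a family of arrows $B_i\to A$ is jointly surjective in
every model, then some finite subfamily is jointly surjective in every model.
\end{description}
The second is the usual compactness theorem, applied to a constant of sort $A$
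lying outside all the images. Applying the first to images and kernel pairs
shows that an arrow which is bijective in every model is invertible.

\section{Logical spectra}

In this section we recall the groupoid $\MM$ of \cite[Ch.~1]{breiner}.

\begin{defn}[The space $\MM_0$]
Each basic sort is given its own set of $\kappa$ \emph{labels}. A
\emph{labelled model} $\mu$ is a model $M_\mu$ together with a partial
assignment of elements to labels, respecting sorts, under which each element of
each basic sort has infinitely many labels.

The letters $k,l,m$ denote finite tuples of distinct labels, and $A_k$ is the
product of the sorts of $k$. The space $\MM_0$ of labelled models has a basic
open set for each $k$ and each $\varphi\leq A_k$:
\[ V_{\varphi(k)}=\{\mu\mid \mu(k)\text{ is defined and lies in }\varphi^{M_\mu}\}. \]
\end{defn}

The whole space is the case where $k$ is empty and $\varphi=1$. A
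\emph{refinement} of $V_{\varphi(k)}$ is a set $V_{\psi(k,l)}$ with
$\psi\leq\varphi\times A_l$; it comes with a projection $\pi:\psi\to\varphi$.
Up to the order of the labels, which is immaterial, the intersection of two
basic open sets is a refinement of both. Hence the refinements of
$V_{\varphi(k)}$ are a basis for its topology.

Write $\mu\setminus l$ for the result of making the labels $l$ undefined, and
$\mu[l\mapsto b]$ for the result of then assigning them the values
$b\in A_l^{M_\mu}$. Both are labelled models, since $l$ is finite.

\begin{lemma}[cf.\ {\cite[Lemma 1.1.8]{breiner}}]\label{points}
Every point of $\varphi$ is $(M_\mu,\mu(k))$ for some $\mu\in V_{\varphi(k)}$.
\end{lemma}
\begin{proof}
Given $(M,a)$, choose a labelling $\nu$ of $M$, which is possible because
$\kappa\cdot\aleph_0=\kappa$. Take $\mu=\nu[k\mapsto a]$.
\end{proof}

\begin{defn}[The groupoid $\MM$]
An arrow $\alpha:\mu\to\nu$ is an isomorphism $M_\mu\cong M_\nu$. The set
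$\MM_1$ of arrows has the coarsest topology in which domain and codomain are
continuous and the sets
$V_{k\mapsto l}=\{\alpha:\mu\to\nu\mid\alpha(\mu(k))=\nu(l)\}$ are open.
\end{defn}

This is a topological groupoid. Indeed, the inverse images of $V_{k\mapsto l}$
under identity, inversion and composition are the open sets
$\{\mu\mid\mu(k)=\mu(l)\}$, $V_{l\mapsto k}$ and
$\bigcup_m V_{k\mapsto m}\times_{\MM_0}V_{m\mapsto l}$.

\section{Pretopos logic}

In this section we replace an object of $\EE/A$ by its fibers over the points
of $A$. Pullback then becomes substitution, which is strictly functorial.

\subsection*{Definable families}

We first need a set in which the fibers can live. A \emph{word} is an object of
$\EE$ or a formal pair of words, and we read each word $\sigma$ as an iterated
product in $\EE$. Let $|M|$ be the disjoint union of the sets $\sigma^M$ over
all words. It has an injective pairing $\pair{x,y}$, and the words $1$ and
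$(1,1)$ give it two distinct elements $e_0,e_1$.

A \emph{subquotient} of $|M|$ is a set of disjoint nonempty subsets of $|M|$,
called its \emph{classes}. We write $[x]$ for the class of $x$, and $x\sim y$
when $x$ and $y$ lie in a common class. Let $\PP(M)$ be the category of
subquotients and all functions between them. The usual constructions on sets
can be performed inside $\PP(M)$:
\begin{gather*}
0=\emptyset,\qquad 1=\{\{e_0\}\},\qquad
S_0+S_1=\{\{e_i\}\times s\mid i\in\{0,1\},\ s\in S_i\},\\
S\times_QT=\{s\times t\mid f(s)=g(t)\},\qquad
S/R=\{\textstyle\bigcup c\mid c\text{ an $R$-equivalence class in }S\}.
\end{gather*}
Here $f:S\to Q$ and $g:T\to Q$ are functions and $r_0,r_1:R\rightrightarrows S$
is an equivalence relation. By \emph{the operations} we mean these five
constructions, with their structure maps and the maps induced by their
universal properties, together with domain, codomain, identity, composition and
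inversion of bijections.

\begin{lemma}\label{closed}
A collection of objects and arrows of a product $\prod_i\PP(M_i)$ which is
closed under the coordinatewise operations is a pretopos.
\end{lemma}
\begin{proof}
It is a subcategory which inherits finite limits, so its equivalence relations
are equivalence relations in each coordinate. It therefore inherits their
quotients, as well as finite sums. Disjointness, effectiveness and stability
say that certain induced maps are invertible. These maps are bijective in each
coordinate, and the collection contains their inverses.
\end{proof}

A \emph{relation over $A$} assigns a set $R_{M,a}\subseteq|M|^n$ to each point
$(M,a)$ of $A$. It is \emph{definable} if there are subobjects
$\theta_{\vec\sigma}\leq A\times\sigma_1\times\dots\times\sigma_n$, one for each
$n$-tuple of words and all but finitely many zero, such that
\[ \vec x\in R_{M,a}\iff(a,\vec x)\in\theta_{\vec\sigma}^M
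   \qquad\text{whenever each }x_j\in\sigma_j^M. \]
Models preserve finite limits, joins and images. So a relation is definable if
it is built from definable ones using pairing, $e_0$, $e_1$, $=$, $\wedge$,
$\vee$ and $\exists$, with each variable confined to finitely many summands of
$|M|$.

\begin{defn}
Let $\CC(A)\subseteq\prod_{(M,a)}\PP(M)$, the product being over the points of
$A$, consist of the objects for which the relation $x\sim y$ is definable, and
the arrows $f$ between them for which the \emph{graph} $f[x]=[y]$ is definable.
We call these objects and arrows \emph{definable families} over $A$.
\end{defn}

\begin{prop}\label{slice}
$\CC(A)$ is closed under the operations, and $\CC(A)\simeq\EE/A$.
\end{prop}
\begin{proof}
The objects $0$ and $1$ are definable, as are the maps out of $0$ and into $1$.
For the other operations we have
\[\begin{array}{lrcl}
\text{composite:}& gf[x]=[z]&\iff&\exists y\,(f[x]=[y]\wedge g[y]=[z]),\\
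\text{sum:}&\pair{e_i,x}\sim\pair{e_j,x'}&\iff& i=j\ \wedge\ x\sim x'\text{ in }S_i,\\
\text{pullback:}&\pair{x,y}\sim\pair{x',y'}&\iff&
  x\sim x'\wedge y\sim y'\wedge\exists z\,(f[x]=[z]\wedge g[y]=[z]),\\
\text{quotient:}& x\sim x'&\iff&\exists z\,(r_0[z]=[x]\wedge r_1[z]=[x']).
\end{array}\]
The graphs of identities and structure maps are read off from the relations
$\sim$. An induced map into a pullback is defined by the conjunction of the two
given graphs, and an induced map out of a sum by their disjunction, according
to the tag $e_i$. A map induced on a quotient has the same graph as the given
map, and an inverse has the converse graph.

Send $p:X\to A$ to its family of fibers $p^{-1}(a)\subseteq X^M\subseteq|M|$,
with singleton classes. This is a functor $\EE/A\to\CC(A)$. By completeness,
the graph of a definable arrow from the fibers of $X$ to those of $Y$ is given
by a unique subobject $\theta\leq X\times_AY$. The projection $\theta\to X$ is
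bijective in every model, so $\theta$ is the graph of an arrow $X\to Y$ over
$A$. Thus the functor is full and faithful.

Given an object $S\in\CC(A)$, let $Z$ be the sum of the finitely many words
occurring in its definition. Then $\sim$ is given by a subobject of
$A\times Z\times Z$. By completeness it defines an equivalence relation over
$A$ on the subobject $D=\{(a,z)\mid z\sim z\}$ of $A\times Z$. Let $X\to A$ be
the quotient. Since models preserve quotients, the graph of $D\to X$ defines a
bijection from $S$ to the family of fibers of $X$. This is an isomorphism in
$\CC(A)$.
\end{proof}

An arrow $u:B\to A$ gives a functor $u^*:\CC(A)\to\CC(B)$ by
$(u^*S)_{M,b}=S_{M,u(b)}$; the result is definable by the pullbacks of the
$\theta_{\vec\sigma}$. These functors compose strictly and commute with the
operations. Under proposition \ref{slice} they correspond to pullback, since
the fiber of $B\times_AX$ over $b$ is canonically the fiber of $X$ over $u(b)$.

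\subsection*{The diagram of a model}

\begin{defn}
The \emph{diagram} of $M$ is $\DD(M)=\varinjlim\CC(A)$, where the colimit is
indexed by the pairs $(A,a)$ with $a\in A^M$.
\end{defn}

The colimit is filtered because $M$ preserves finite limits. Its objects and
arrows are thus represented by pairs $\pair{S,a}$, with $S$ a definable family
over $A$ and $a\in A^M$. We have $\pair{S,a}=\pair{T,b}$ exactly when there are
$u:C\to A$, $v:C\to B$ and $c\in C^M$ with
\begin{equation}\label{germ}
u(c)=a,\qquad v(c)=b,\qquad u^*S=v^*T.
\end{equation}
By proposition \ref{slice} and the remark after it,
$\DD(M)\simeq\varinjlim\EE/A$. This is the diagram as defined in
\cite[\S2.4]{breiner}.

\begin{lemma}\label{local}
$\DD(M)$ is a local pretopos.
\end{lemma}
\begin{proof}
Any finitely many objects, arrows and equations of $\DD(M)$ come from a single
$\CC(A)$. Hence the operations, their universal properties and the pretopos
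axioms pass to $\DD(M)$. Taking the \emph{value}
$\pair{S,a}\mapsto S_{M,a}$ commutes with the operations, so it is a pretopos
functor to $\Sets$. In particular $0\not\cong1$.

We claim that an object $\pair{S,a}$ with nonempty value receives an arrow from
$1$. We may suppose that $S$ is the family of fibers of some $p:X\to A$. Choose
$x\in X^M$ over $a$, so that $\pair{S,a}=\pair{p^*S,x}$. At a point $(N,y)$ of
$X$, the family $p^*S$ gives the fiber containing $y$. Selecting $y$ from this
fiber is a definable arrow $1\to p^*S$, which proves the claim.

If $X\to1$ is epic in $\DD(M)$, then $X$ has nonempty value, so there is a
section. If $R\vee S=1$, then one of $R,S$ has nonempty value. It receives an
arrow from $1$, and so equals $1$.
\end{proof}

\section{Affine schemes}

We now define the structure sheaf and compute in turn its sections, its stalks
and the action of $\MM$. Each argument applies to objects and arrows alike.

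For $\varphi\leq A_k$, a definable family $S$ over $\varphi$ gives a function
on $V_{\varphi(k)}$:
\[ S(k):\mu\longmapsto S_{M_\mu,\mu(k)}. \]
Its restriction to a refinement $V_{\psi(k,l)}$ is $(\pi^*S)(k,l)$.

\begin{defn}[The structure sheaf]
For $U\subseteq\MM_0$ open, $\OO(U)$ consists of those objects and arrows $s$
of $\prod_{\mu\in U}\PP(M_\mu)$ for which $U$ is a union of basic open sets
$V_{\varphi(k)}$, on each of which $s$ has the form $S(k)$.
\end{defn}

This is a local condition on functions, so the objects and the arrows of $\OO$
each form a sheaf.

\begin{prop}\label{sections}
The map $S\mapsto S(k)$ is a bijection $\CC(\varphi)\to\OO(V_{\varphi(k)})$ on
objects and on arrows.
\end{prop}
\begin{proof}
It is injective by lemma \ref{points}. Let $s$ be a section over
$V=V_{\varphi(k)}$.

First we show that $s$ ignores any finite change of labels outside $k$. Let
$\mu\in V$ and let $l$ be disjoint from $k$. The point $\mu\setminus l$ lies in
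$V$, so it has a neighborhood $V_{\chi(m)}$ on which $s=T(m)$. Since $\mu$
extends $\mu\setminus l$, it lies in this neighborhood and gives $m$ the same
value. Thus $s_\mu=s_{\mu\setminus l}$. The same holds with $\mu[l\mapsto b]$
in place of $\mu$, and so
\begin{equation}\label{move}
s_{\mu[l\mapsto b]}=s_{\mu\setminus l}=s_\mu .
\end{equation}

Now cover $V$ by refinements $V_{\psi_i(k,l_i)}$ on which $s=S_i(k,l_i)$, with
projections $\pi_i:\psi_i\to\varphi$. Let $(M,a)$ be a point of $\varphi$, and
let $\mu$ be any labelling of $M$ with $\mu(k)=a$; one exists by lemma
\ref{points}. If $(a,b)\in\psi_i^M$, then $\mu[l_i\mapsto b]$ lies in the $i$th
refinement. By \eqref{move},
\begin{equation}\label{value}
s_\mu=(S_i)_{M,(a,b)}\qquad\text{for all $i$ and $b$ with }(a,b)\in\psi_i^M.
\end{equation}
There is at least one such pair $(i,b)$, because $\mu$ lies in some member of
the cover. This has two consequences. The value $s_\mu$ depends only on
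$(M,a)$, so we may call it $S_{M,a}$. Also, the $\pi_i$ are jointly surjective
in every model, so by compactness the same holds for some finite set $I$ of
indices.

It remains to see that $S$ is definable. Let $R$ be a relation which describes
$S$: for an object this is $\sim$, and for an arrow it is the graph or the
relation $\sim$ of the domain or codomain. Let $R_i$ be the corresponding
relation for $S_i$. By \eqref{value} and the choice of $I$,
\[ \vec x\in R_{M,a}\iff\bigvee_{i\in I}\exists b\,
   \big((a,b)\in\psi_i^M\ \wedge\ \vec x\in(R_i)_{M,(a,b)}\big). \]
So $R$ is defined by a finite join of images of the subobjects which define the
$R_i$. Hence $S$ belongs to $\CC(\varphi)$ and $s=S(k)$.
\end{proof}

By lemma \ref{points}, an operation applies to sections $S(k),T(k),\dots$ just
when it applies to $S,T,\dots$. So $\OO(U)$ is closed under the operations when
$U$ is basic, and then for every $U$, since membership in $\OO$ is local. By
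lemma \ref{closed}, each $\OO(U)$ is a pretopos. Restriction commutes with the
operations, so $\OO$ is a sheaf of pretoposes.

\begin{lemma}\label{stalks}
Sending the germ of $S(k)$ at $\mu$ to $\pair{S,\mu(k)}$ defines an isomorphism
$\OO_\mu\cong\DD(M_\mu)$.
\end{lemma}
\begin{proof}
Suppose that $S(k)$ and $T(m)$ agree near $\mu$. Then they agree on a common
refinement $V_{\psi(k,l)}$ of their domains which contains $\mu$. By lemma
\ref{points}, $S$ and $T$ have the same pullback to $\psi$, and so
$\pair{S,\mu(k)}=\pair{T,\mu(m)}$.

Conversely, suppose that $u,v,c$ witness this equation as in \eqref{germ}. The
labelled models $\nu$ for which $(\nu(k),\nu(m))$ lies in the image of
$(u,v):C\to A_k\times A_m$ form a basic open set containing $\mu$. On this set
$S(k)=T(m)$, because $u^*S=v^*T$.

Thus the map is well defined and injective, and it commutes with the
operations. For surjectivity take $\pair{S,a}$ with $a\in A^{M_\mu}$. Every
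tuple of elements of basic sorts is named by a tuple of distinct labels. By our
assumption on basic sorts, then, $a=u(\mu(k))$ for some $u:\varphi\to A$ with
$\mu\in V_{\varphi(k)}$. The germ of $(u^*S)(k)$ is sent to $\pair{S,a}$.
\end{proof}

\begin{lemma}\label{action}
The rule $\rho_\alpha\pair{S,a}=\pair{S,\alpha(a)}$ is a continuous action of
$\MM$ on $\OO$ which commutes with the operations. Every section over
$V_{\varphi(k)}$ is equivariant for the arrows in $V_{k\mapsto k}$.
\end{lemma}
\begin{proof}
An isomorphism $\alpha$ carries a witness $c$ in \eqref{germ} to a witness
$\alpha(c)$, so $\rho_\alpha$ is well defined. It is functorial in $\alpha$,
and it commutes with the operations because it leaves $S$ alone. By lemma
\ref{stalks}, if $\beta:\mu'\to\nu'$ lies in $V_{k\mapsto l}$ and
$\mu'\in V_{\varphi(k)}$, then
\begin{equation}\label{act}
\rho_\beta\big(\text{germ of $S(k)$ at $\mu'$}\big)=\text{germ of $S(l)$ at $\nu'$}.
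\end{equation}
Given $\alpha:\mu\to\nu$ and the germ of some $S(k)$ at $\mu$, choose $l$ with
$\nu(l)=\alpha(\mu(k))$. The pairs of an arrow and a germ on the left of
\eqref{act} form an open neighborhood of the given pair in
$\MM_1\times_{\MM_0}\OO$. On this neighborhood $\rho$ takes the codomain and
then applies the continuous section $S(l)$, so $\rho$ is continuous. The last
claim follows from proposition \ref{sections} and the case $l=k$ of
\eqref{act}.
\end{proof}

\begin{thm}[Equivariant sheaf representation]\label{main}
For every small pretopos $\EE$, the sheaf $\OO$ is an equivariant sheaf of
pretoposes on the topological groupoid $\MM$, and:
\begin{enumerate}
\item[(i)] $\OO(V_{\varphi(k)})\simeq\EE/\varphi$, and all of these sections
are equivariant relative to $V_{k\mapsto k}$. In particular
\[ \Gamma_{\eq}\OO=\OO(\MM_0)\simeq\EE. \]
\item[(ii)] The stalk $\OO_\mu$ is the diagram $\DD(M_\mu)$, which is a local
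pretopos. An isomorphism $\alpha$ acts on stalks by
$\pair{S,a}\mapsto\pair{S,\alpha(a)}$.
\end{enumerate}
\end{thm}
\begin{proof}
The action and the equivariance of sections are lemma \ref{action}. The
equivalence in (i) combines propositions \ref{slice} and \ref{sections}. For
global sections take $k$ empty and $\varphi=1$, so that
$V_{k\mapsto k}=\MM_1$. The rest of (ii) is lemmas \ref{stalks} and
\ref{local}.
\end{proof}

We close with classical first-order theories, whose pretoposes are Boolean.

\begin{cor}[cf.\ {\cite[\S3.2]{breiner}}]
If $\EE$ is Boolean, then $\OO$ is a sheaf of Boolean pretoposes and its stalks
are well-pointed.
\end{cor}
\begin{proof}
Models preserve complements, so the difference of two definable relations is
definable. Given a mono $T\to S$ in $\OO(U)$, the classes of $S$ outside its
image therefore form an object of $\OO(U)$, which is a complement of $T$. Thus
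each $\OO(U)$ is Boolean, and so is each stalk.

Let $f\neq g:X\to Y$ in a stalk, and let $N\leq X$ be the complement of their
equalizer. The image of $N$ in $1$ is nonzero and complemented, so by locality
it is $1$, and there is an arrow $x:1\to N$. Since $N$ is disjoint from the
equalizer and $0\not\cong1$, we have $fx\neq gx$.
\end{proof}

\end{document}
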